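# Fiscal Dominance, Sunspots, and Global Determinacy

Claude

*Autonomous unpublished manuscript*

## Abstract

Fiscal dominance is often regarded as the one policy regime that gives the New Keynesian model a unique equilibrium without a restriction to bounded paths. I examine this view in the nonlinear model with costly price adjustment, allowing for shocks and sunspots. With primary surpluses fixed in real terms, it fails: the perfect-foresight equilibrium is unique, but a continuum of self-fulfilling recessions satisfy the government debt valuation equation at every date and in every state. Uniqueness is restored if surpluses respond suitably to output. Let $\phi$ be their output elasticity and $\sigma\ge1$ the coefficient of relative risk aversion. If $\sigma/2\le\phi\le\sigma$, an equilibrium in which output stays away from zero and from capacity is the only equilibrium, bounded or not. This holds for every uniformly passive interest-rate rule, every bounded shock process, and every information structure. Both limits are sharp. For any other $\phi$, some economy has a continuum of equilibria arbitrarily close to the steady state. In particular, surpluses proportional to output guarantee determinacy if and only if $\sigma\le2$.

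## 1. Introduction

Since Leeper (1991), the literature on monetary-fiscal interactions has recognized two regimes that determine inflation and output near a steady state. One combines active monetary policy with passive fiscal policy, and it admits further equilibria away from the steady state (Benhabib, Schmitt-Grohé and Uribe, 2001; Cochrane, 2011). The other reverses the assignment and underlies the fiscal theory of the price level (Sims, 1994; Woodford, 1995; Cochrane, 2023). Much of its appeal lies in the prospect that optimality conditions alone single out the equilibrium.

Piergallini (2026) tests that prospect in a nonlinear New Keynesian model. He shows that a positive linear feedback from debt to primary surpluses leaves a continuum of equilibria. Under *pure fiscal dominance*, in which real surpluses are exogenous, only one survives. His analysis assumes perfect foresight and leaves stochastic economies open. Yet a regime anchors expectations only if it also works when agents face uncertainty, whether about fundamentals or about sunspots (Cass and Shell, 1983). I study that problem and obtain three results.

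First, pure fiscal dominance does not deliver global determinacy. Consider the same economy, with no shocks and with a disutility of work that is unbounded near capacity. Every level of output below the perfect-foresight level is then the starting point of an equilibrium (Theorem 1). The economy stays in recession until a sunspot announces a recovery. This is true for every degree of price stickiness and every passive interest-rate rule considered.

Second, a simple fiscal rule does deliver it. Let surpluses have elasticity $\phi$ with respect to output, and let $\sigma$ be relative risk aversion. If

$$\sigma/2\le\phi\le\sigma,$$

then an equilibrium in which output stays away from zero and from capacity is the only equilibrium (Theorem 2). Competing equilibria need not be bounded, stationary or Markov. Shocks may affect technology, markups, monetary policy and surpluses, and they need not be small. When $\sigma>1$ and $\sigma/2<\phi\le\sigma$, there is at most one equilibrium with no proviso on output at all.

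Third, this interval is exact. For every $\phi$ outside it, there is an economy with a continuum of equilibria arbitrarily close to the steady state, although each of its regimes satisfies the Blanchard and Kahn (1980) conditions (Theorem 3).

The closest earlier work is by Khorrami and Mendo (2022, 2024). They show that the nonlinear New Keynesian model has equilibria with self-fulfilling volatility that conventional interest-rate rules do not remove; see also Lee and Dordal i Carreras (2024). Khorrami and Mendo (2024) further show that active fiscal policy eliminates this volatility in a benchmark with logarithmic utility and an exogenous ratio of surpluses to output, and in several extensions. That benchmark corresponds to $\sigma=\phi=1$ here, and the insight that such a rule works is theirs. The present paper shows that the conclusion does not hold for active fiscal policy in general. It also finds the exact range of elasticities for which uniqueness holds among all equilibria and for all bounded shocks.

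Kaplan (2026) studies uniqueness under boundedness restrictions on the real block. Angeletos, Lian, Wolf and Zhang (2026) question fiscal dominance by means of a refinement on long-run beliefs. I use neither device. Recessions that end with a sunspot are familiar from work on liquidity traps (Mertens and Ravn, 2014), but those below do not require a lower bound on interest rates. That switching among individually determinate regimes can create indeterminacy is known for Taylor rules (Farmer, Waggoner and Zha, 2010; Barthélemy and Marx, 2019). Theorem 3 uses this idea to establish the fiscal thresholds.

Section 2 presents the model. Section 3 states the results and explains them. Section 4 discusses their implications and limits. The Appendices contain the proofs.

## 2. The Model

The economy is the cashless, continuous-time model of Piergallini (2026), with shocks added. Information is a filtration $(\mathcal F_t)$ that satisfies the usual conditions and is otherwise arbitrary. It may therefore include sunspots and news about the future. Fundamentals depend on a càdlàg adapted process $\xi$ with values in a compact metric space $\Xi$. All primitives, and the derivatives mentioned below, are jointly continuous. Inflation rates are measured as deviations from the target.

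### 2.1 The Private Sector

Each household-firm $j$ maximizes

$$E\int_0^\infty e^{-rt}\Big[u(c)-z(y_j,\xi)-\frac\gamma2\pi_j^2\Big]dt, \tag{1}$$

where $r>0$, $u'(c)=c^{-\sigma}$ and $\sigma\ge1$. The last term, with $\gamma>0$, is the Rotemberg (1982) cost of changing the firm's own price $P_j$. Demand is $y_j=(P_j/P)^{\eta(\xi)}y$, with $\eta<-1$.

The function $z$ is the disutility of the work needed to produce $y_j$. It is defined below a capacity $\bar y(\xi)\in(0,\infty)$. At positive output it satisfies $z_y>0$ and $z_{yy}\ge0$, and $z_y\to\infty$ at capacity.

In a symmetric equilibrium $c=y$, and marginal utility is $\lambda=y^{-\sigma}$. Finite capacity implies $\lambda>\underline\lambda\equiv(\max\bar y)^{-\sigma}>0$. The marginal gain from raising one's price, divided by $\gamma$, is

$$\Gamma(\lambda,\xi)=\frac{|\eta|}{\gamma}\,y\,z_y(y,\xi)-\frac{|\eta|-1}{\gamma}\,\lambda^{\theta},\qquad \theta\equiv1-\frac1\sigma. \tag{2}$$

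It satisfies $\Gamma_\lambda<0$.

### 2.2 The Public Sector

The interest-rate rule makes the real rate a function $\rho(\pi,\xi)$ of inflation. Monetary policy is uniformly passive: for some $a>0$,

$$-1\le\rho_\pi\le-a. \tag{3}$$

This covers an interest-rate peg and the globally passive rule, with a zero lower bound, in Piergallini (2026).

Government debt is nominal and short-term. Lump-sum taxes produce the real primary surplus

$$s=\tau(\xi)\,y^{\phi},\qquad \tau>0,\quad\phi\ge0. \tag{4}$$

Surpluses never respond to debt. Pure fiscal dominance is the case $\phi=0$, and $\phi=1$ makes the surplus an exogenous share of output.

### 2.3 Equilibrium

Real debt $b$ is predetermined, with $b(0)=b_0>0$. An *equilibrium* is a triple $(b,\lambda,\pi)$ of càdlàg adapted processes, with $0<y<\bar y(\xi)$, such that $b$ is absolutely continuous and

$$\dot b=\rho(\pi,\xi)\,b-s, \tag{5}$$

$$\lambda(t)b(t)=E_t\int_t^\infty e^{-r(t'-t)}\lambda s\,dt', \tag{6}$$

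$$\pi(t)=E_t\int_t^\infty e^{-r(t'-t)}\Gamma(\lambda,\xi)\,dt'. \tag{7}$$

The expected integrals must converge absolutely.

Equation (6) is the government debt valuation equation. It combines (5) with the household's Euler equation and transversality condition. Equation (7) is the Phillips curve in its usual forward form, the first-order condition for a permanent change in a firm's relative price. Piergallini (2026) imposes only its differential form, but all his equilibria satisfy (7).

An equilibrium is *interior* if $\delta\le y\le\bar y(\xi)-\delta$ at all dates, for some constant $\delta>0$.

It is convenient to write

$$w\equiv\lambda b,\qquad \beta\equiv1-\frac\phi\sigma,\qquad g\equiv\frac sb=\tau w^{\beta-1}b^{-\beta}. \tag{8}$$

Thus $w$ is the utility value of debt, and $\lambda s=\tau\lambda^\beta$ is the utility value of the surplus. By (5)–(7), the processes $w$, $\lambda$ and $\pi$ have drifts $(r-g)w$, $(r-\rho)\lambda$ and $r\pi-\Gamma$.

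An economy *without shocks* has a constant $\xi$ and $\rho(0)=r$. Its steady state has $\pi=0$, $\Gamma(\lambda^*)=0$ and $b^*=s^*/r$.

## 3. Global Dynamics

### 3.1 Pure Fiscal Dominance

Suppose that there are no shocks and that $\phi=0$. Piergallini (2026) shows that the perfect-foresight equilibrium is unique and lies on the saddle path. Write this path as $\lambda=L(b)$ and $\pi=\Pi(b)$, for $b$ in an interval $(\underline b,\bar b)$ around $b^*$. The function $L$ is decreasing and $\Pi$ is increasing.

Now let agents expect a return to the saddle path at a random date $\mathsf T$, which has arrival rate $\chi$ and is observed when it occurs. Until then the economy must obey

$$\begin{aligned}\dot b&=\rho(\pi)b-s,\\ \dot\lambda&=[r-\rho(\pi)]\lambda+\chi[\lambda-L(b)],\\ \dot\pi&=r\pi-\Gamma(\lambda)+\chi[\pi-\Pi(b)].\end{aligned} \tag{9}$$

**Theorem 1.** *Suppose that there are no shocks, that $\phi=0$, and that $z(y)\to\infty$ as $y\to\bar y$. Take any $b_0\in(\underline b,\bar b)$, any constant $\chi>0$, and any $y_0>0$ below the perfect-foresight level $L(b_0)^{-1/\sigma}$. There is an equilibrium with $y(0)=y_0$ in which $\lambda>L(b)$ and $\pi<\Pi(b)$ before $\mathsf T$, and which follows the saddle path from $\mathsf T$ on.*

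The proof is in Appendix A. The condition on $z$ holds under logarithmic utility of leisure, and in the numerical illustration of Piergallini (2026).

When $\sigma=1$ there is an explicit example, which does not need the condition on $z$. Take $b_0\in(b^*,\bar b)$ and define $\pi_0>0$ by $\rho(\pi_0)=s/b_0$. Debt is falling on the saddle path at $b_0$, so $\pi_0<\Pi(b_0)$. Start from any $\lambda(0)>\lambda^*$ and let the arrival rate be

$$\chi(t)=\frac{r\pi_0-\Gamma(\lambda(t))}{\Pi(b_0)-\pi_0}. \tag{10}$$

Then (9) holds with $b\equiv b_0$, $\pi\equiv\pi_0$, and $\lambda$ increasing. Since $\Gamma$ is bounded below, $\chi$ is positive and bounded. Moreover,

$$e^{-rt-\int_0^t\chi}\lambda(t)\le\lambda(0)e^{-st/b_0}\to0,$$

so (6) and (7) hold. Debt and inflation are constant, and can be as close to the steady state as one wishes, while output falls for as long as the recovery fails to arrive.

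The example shows why the valuation equation does not help. Under perfect foresight, output can keep falling only if the real rate is low, which requires inflation, which moves debt off a sustainable path. Under uncertainty, *expected* consumption growth can be normal while realized consumption falls, because a recovery is always possible. The expected recovery also keeps firms from cutting prices. Finally, a fixed real surplus gains utility value in a recession in the same proportion as the debt it backs.

### 3.2 Surpluses That Respond to Output

The last observation suggests letting surpluses fall with output. If $\phi=\sigma$, the right-hand side of (6) is exogenous, so predetermined debt pins down current output. For any other elasticity, the value of surpluses depends on future output. That in turn depends on future debt and hence on inflation. The next result shows when this loop cannot sustain a second equilibrium.

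**Theorem 2.** *Let $\sigma/2\le\phi\le\sigma$. Fix any economy as in Section 2, any filtration, and any $b_0>0$.*

*(i) If an interior equilibrium exists, there is no other equilibrium, interior or not.*

*(ii) If $\sigma>1$ and $\phi>\sigma/2$, there is at most one equilibrium, whether or not an interior one exists.*

*(iii) Suppose that $\rho(0,\xi^*)=r$. If $\xi$ stays sufficiently close to $\xi^*$, and $b_0$ is sufficiently close to the corresponding $b^*$, an interior equilibrium exists.*

The proof is in Appendices B–E. An equilibrium remains one when independent sunspots are added to the filtration, so part (i) excludes all such sunspot equilibria. By (i) and (iii), the small-shock solution that perturbation methods approximate is the only equilibrium of the nonlinear model.

To see where $\sigma/2$ comes from, compare two equilibria. Let $X$ be the log difference in their debt and $\omega$ the log difference in $w$. The log difference in marginal utility is then $\omega-X$. By (6), $\omega$ is roughly $\beta$ times an average of future values of $\omega-X$. An expected debt gap of size $D$ can therefore support a valuation gap of size

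$$\kappa D,\qquad \kappa\equiv\frac\beta{1-\beta}.$$

Price setting, in turn, pushes debt toward the point where marginal utilities agree, $X=\omega$. A gap of $D$ thus returns as a gap of $\kappa D$. The condition $\phi\ge\sigma/2$ says that $\kappa\le1$.

### 3.3 Responses That Are Too Weak or Too Strong

**Theorem 3.** *Let $\sigma\ge1$, and let $0\le\phi<\sigma/2$ or $\phi>\sigma$. There is an economy with finitely many regimes, all with the same steady state, that has the following property. For every $b_0$ close to $b^*$ and every $y_0$ close to $y^*$, there is an interior equilibrium with $y(0)=y_0$. These equilibria converge to the steady state, and they stay arbitrarily close to it if they start close enough. When $\phi<\sigma/2$, the regimes differ only in the disutility of work.*

The proof is in Appendix F. Each regime, if permanent, would satisfy the Blanchard-Kahn conditions.

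For $\phi<\sigma/2$, the economy suffers rare and brief supply bottlenecks, during which marginal cost is very sensitive to output. Beliefs about output in those episodes govern inflation in normal times, and this makes the loop described above operate at full strength.

For $\phi>\sigma$, there are also rare spells in which the nominal rate moves almost one for one with inflation. During them the strong fiscal response can shrink a debt gap without help from inflation. A small gap in the future then supports a large gap today.

Theorems 2 and 3 give a complete answer for the rules (4).

**Corollary.** *Fix $\sigma\ge1$ and $\phi\ge0$. An interior equilibrium is the unique equilibrium in every economy that has one if and only if $\sigma/2\le\phi\le\sigma$. For surpluses proportional to output, the condition is $\sigma\le2$.*

## 4. Discussion and Conclusion

The literature classifies fiscal policy by its response to debt. All the rules studied here are alike in that respect, and all are locally determinate in the absence of shocks. Their global properties under uncertainty nevertheless differ, according to their response to output. Fixing surpluses in real terms and fixing them as a share of output are often treated as interchangeable simplifications. For $1\le\sigma\le2$, the first admits self-fulfilling recessions and the second excludes them.

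The rule that restores uniqueness is time-invariant and contains no threat. The admissible interval does not depend on price stickiness, on the shocks, or on how passive monetary policy is.

The results have limits. Uniqueness is proved for bounded shocks of any size, but existence only for small ones; with finite capacity, some restriction on initial debt is unavoidable. Theorem 3 uses specially chosen shocks, so a particular economy may be determinate outside the interval. In Theorem 1, lump-sum taxes may exceed output in a long recession, households paying them out of their interest income. Theorem 3 shows that the failure of pure fiscal dominance does not depend on this feature.

As is customary, equilibrium is defined by first-order and transversality conditions. This widens the class of equilibria covered by Theorem 2. On the side of multiplicity, Appendix G verifies global optimality for example (10) and for the equilibria of Theorem 3, when debt and inflation are near the steady state. Primary deficits, long-term debt and Calvo pricing are not covered.

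## Appendix A. Self-Fulfilling Recessions

This appendix proves Theorem 1.

*The saddle path.* The system $\dot\lambda=(r-\rho)\lambda$, $\dot\pi=r\pi-\Gamma$ has a saddle at $(\lambda^*,0)$. On each branch of its stable arm, $\lambda$ and $\pi$ converge monotonically and move in opposite directions (Piergallini, 2026, Appendix D; the argument uses only that $\rho$ and $\Gamma$ are decreasing).

A point of the arm with higher $\pi$ therefore has higher inflation and lower $\lambda$ at all later dates. It supports higher debt $b=\int_0^\infty e^{-\int_0^t\rho}s\,dt$ and a lower value $w=\int_0^\infty e^{-rt}\lambda s\,dt$. Hence $W(b)\equiv bL(b)$ is decreasing.

On the arm,

$$\dot b(0)=s\int_0^\infty[\rho(\pi(0))-\rho(\pi(t))]\,e^{-\int_0^t\rho}\,dt,$$

which has the strict sign of $b^*-b$. At the steady state, the stable eigenvector has a nonzero debt component (Appendix E). So $L$, $\Pi$ and $W$ are $C^1$, and

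$$W'(b)[\rho(\Pi)b-s]=(r-s/b)W,\qquad \Pi'(b)[\rho(\Pi)b-s]=r\Pi-\Gamma(L). \tag{A1}$$

*Inflation is unbounded on the saddle path.* For $b>b^*$ we have $b\le W(b^*)/\underline\lambda$, so $\bar b<\infty$. Suppose that $\pi$ were bounded on the upper branch. Backward in time, $\ln\lambda$ falls at a rate bounded away from zero, so the branch extends to $\lambda=\underline\lambda$. Along it, by (3),

$$\Big|\frac{d\pi}{d\ln\lambda}\Big|\ge\frac{\Gamma-r\pi}{\pi}.$$

Then $\Gamma$ would be integrable in $\ln\lambda$ near $\underline\lambda$. By (2), $z'$ would be integrable near $\bar y$, contrary to assumption. Hence $\Pi(b)\to\infty$ as $b\to\bar b$.

*Bounds.* Fix $b_0$ and $\lambda(0)=y_0^{-\sigma}>L(b_0)$. For each $\pi_0\le\Pi(b_0)$, consider the maximal solution of (9) in the region $\underline b<b<\bar b$, $\lambda>\underline\lambda$. Let $d=w-W(b)$ and $n=\Pi(b)-\pi$. By (A1),

$$\dot d=(r+\chi-s/b)d-bW'(b)[\rho(\pi)-\rho(\Pi)],$$

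$$\dot n=(r+\chi)n+b\Pi'(b)[\rho(\pi)-\rho(\Pi)]+\Gamma(\lambda)-\Gamma(L).$$

As long as $n\ge0$, we have $\rho(\pi)\ge\rho(\Pi)$. This has three consequences:

- $d>0$, that is, $\lambda>L(b)$;
- $b\ge b_-\equiv\min(b_0,b^*)$;
- $\dot w\le(r+\chi-s/\bar b)w$.

Since $-\Gamma$ is at most a constant times $\lambda$, on each interval $[0,T]$ we obtain

$$\dot\pi\le(r+\chi)\pi+C_T-\chi\Pi(b), \tag{A2}$$

with $C_T$ independent of $\pi_0$.

*Choice of initial inflation.* Call $\pi_0$ *high* if $n$ vanishes at some date. At the first such date, $\dot n=\Gamma(\lambda)-\Gamma(L)<0$. The high values therefore form a relatively open subset of $(-\infty,\Pi(b_0)]$, and it contains $\Pi(b_0)$.

A very negative $\pi_0$ is not high. By (A2), inflation then decreases on $[0,1]$ and stays below $\Pi(b_-)$, while $\dot b\ge\rho(\pi_0)b_--s>\bar b$. The solution leaves the region before date 1 with $n>0$.

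Let $\pi_0$ be the infimum of the high values. It is finite and not high, so $n>0$ on the maximal interval $[0,T)$.

Suppose that $T<\infty$. If $\sup b<\bar b$, all variables would stay in a compact part of the region and the solution could be continued. Thus $\sup b=\bar b$. Let $\rho(\pi^\sharp)=0$, and choose $b'\in(b_0,\bar b)$ such that

$$\bar b-b'<ab_-/2,\qquad \Pi(b')>\pi^\sharp,\qquad \chi\Pi(b')\ge(r+\chi)\pi^\sharp+C_{T+1}+1.$$

At some $t_1<T$ we have $b>b'$ and $\dot b>0$. Solutions from nearby initial values satisfy the same two inequalities at $t_1$, and have $n>0$ on $[0,t_1]$.

For any of these solutions, as long as the two inequalities hold and $t\le T+1$, we have $\rho(\pi)>0$ and so $\pi<\pi^\sharp<\Pi(b)$. Then (A2) gives $\dot\pi\le-1$, and

$$\ddot b=\rho'\dot\pi b+\rho\dot b\ge ab_-.$$

The inequalities therefore persist, and the solution leaves the region by date $t_1+1$ with $n>0$. No nearby value is high, which contradicts the definition of $\pi_0$. Hence $T=\infty$.

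*Verification.* We have $e^{-(r+\chi)t}w(t)\le w(0)e^{-st/\bar b}\to0$. Integrating the equation for $w$ gives

$$w(t)=\int_t^\infty e^{-(r+\chi)(t'-t)}[\lambda s+\chi W(b)]\,dt',$$

which is (6) before $\mathsf T$. Next,

$$e^{-(r+\chi)t}\pi(t)=\pi_0-\int_0^te^{-(r+\chi)t'}[\Gamma(\lambda)+\chi\Pi(b)]\,dt'.$$

The negative parts of both terms are integrable, by the preceding display and $\Pi(b)\ge\Pi(b_-)$. The left-hand side thus has a limit in $[-\infty,\infty)$. A nonzero limit would send $\pi$ to $\pm\infty$ and $b$ out of $[b_-,\bar b]$. So the limit is zero, and the integrals converge absolutely.

After $\mathsf T$, $\Gamma$ has constant sign and its present value is $\Pi(b(\mathsf T))$. This gives (7), with absolute convergence. ∎

## Appendix B. Two Lemmas

From here through Appendix E, $0\le\beta\le1/2$, so $0\le\kappa\le1$. By (6), every equilibrium has

$$w\ge\underline w\equiv(\min\tau)\,\underline\lambda^\beta/r>0.$$

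A process $Y$ has *drift at least* $\mu$ if $Y-\int\mu\,dt$ is a local martingale plus a nondecreasing process. If $\Psi$ is convex and $C^1$, the drift of $\Psi(Y)$ is at least the gradient of $\Psi$ times the drift of $Y$. This follows by applying the gradient inequality to Riemann sums.

Let

$$H(t)=1+E_t\int_t^\infty e^{-r(t'-t)}(\lambda s+|\Gamma|)\,dt',$$

summed over the equilibria under consideration. Then $H$ dominates $w$ and $|\pi|$. Also, $E[e^{-rT_n}H(T_n)]\to0$ for any bounded stopping times $T_n\uparrow\infty$.

The two lemmas are comparison arguments of the kind used for backward stochastic differential equations (El Karoui, Peng and Quenez, 1997).

**Lemma 1.** *Let $S$ be a date and $A\in\mathcal F_S$ an event on which $Y(S)>0$. Let $T$ be the first date after $S$ at which $Y\le0$. Suppose that on $A$, during $[S,T)$, $Y$ has drift at least $rY$ and $Y\le CH$ for a constant $C$. Then $A$ has probability zero.*

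*Proof.* On $A$, the process $e^{-rt}Y$ stopped at $T$ is a local submartingale. Take bounded localizing times $T_n\uparrow\infty$ with $T_n\ge S$. Since $Y(T)\le0$ when $T$ is finite,

$$E[1_Ae^{-rS}Y(S)]\le C\,E[e^{-rT_n}H(T_n)]\to0.\qquad∎$$

In particular, $Y\le0$ at all dates if both conditions hold whenever $Y>0$.

**Lemma 2.** *Let $\bar w$ be a process bounded away from zero, with drift $(r-\bar g)\bar w$. If $\bar g\ge\tau b^{-\beta}\bar w^{\beta-1}$ whenever $w>\bar w$, then $w\le\bar w$.*

*Proof.* For $\beta=0$, apply Lemma 1 to $Y=w-\bar w$. Otherwise let $q=1-\beta$ and

$$Y=\big[(w^q-\bar w^q)^+\big]^{1/q}.$$

This function of $(w,\bar w)$ is $C^1$. It is convex because its epigraph is $\{Y\ge0,\ w\le(\bar w^q+Y^q)^{1/q}\}$ and the right-hand side is concave. Since $gw^q=\tau b^{-\beta}$, the drift of $Y$ on $\{Y>0\}$ is at least

$$rY+Y^\beta(\bar g\bar w^q-\tau b^{-\beta})\ge rY.$$

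As $Y\le w$, Lemma 1 applies. ∎

## Appendix C. Comparison of Two Equilibria

Index two equilibria by 1 and 2, and write

$$X=\ln\frac{b_1}{b_2},\qquad\omega=\ln\frac{w_1}{w_2},\qquad\ell=\omega-X=\ln\frac{\lambda_1}{\lambda_2},\qquad\Delta=\pi_1-\pi_2.$$

Then $X(0)=0$ and

$$\dot X=\rho_1-\rho_2+g_2(1-e^{-j}),\qquad j\equiv\ln\frac{g_2}{g_1}=(1-\beta)\omega+\beta X=(1-\beta)\ell+X. \tag{C1}$$

Let $D\in[0,\infty]$ be the smallest number such that, almost surely and at all dates,

$$X>D\Rightarrow\Delta\ge0,\qquad X<-D\Rightarrow\Delta\le0.$$

**Lemma 3.** *Let $D'\ge0$. If $X<-D'$ always implies $\Delta\le0$, then $\omega\le\kappa\max(D',-X)$.*

*Proof.* Apply Lemma 2 to equilibrium 1, with $\bar w=w_2e^{\kappa\max(D',-X)}$. Here $\bar g=g_2+\kappa1_{\{X<-D'\}}\dot X$. When $w_1>\bar w$,

$$g_1<\tau b_1^{-\beta}\bar w^{\beta-1}=g_2\,e^{-\beta[X+\max(D',-X)]}\le g_2.$$

If also $X<-D'$, then $\rho_1\ge\rho_2$, so $\dot X\ge g_2-g_1>0$. Hence $\bar g\ge g_2$, and the hypothesis of Lemma 2 holds. ∎

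If $D<\infty$, Lemma 3 and its mirror image give

$$-\kappa\max(D,X)\le\omega\le\kappa\max(D,-X). \tag{C2}$$

**Lemma 4.** *Suppose that $D<\infty$. Suppose also that there are a continuous adapted process $v$ and constants $C,h_0>0$ with the following properties.*

*(a) $v\ge1/C$, and $v(t)/v(S)\in[1/C,C]$ whenever $S\le t\le S+h_0/v(S)$.*

*(b) When $|X|\le D+1$, both $g_i/v$ lie in $[1/C,C]$. Moreover, for each $\delta>0$ there is $\delta'>0$ such that $|X|\le D+1$ and $|\ell|\ge\delta$ imply $|\Gamma_1-\Gamma_2|\ge\delta'v^2$.*

*(c) Either $\kappa<1$, or $|\Gamma_1-\Gamma_2|\le Cv^2|\ell|$ when $|\ell|\le1/C$.*

*Then the two equilibria coincide.*

*Proof.* The main task is to show that $D=0$. Suppose that $D>0$, and take a small $\varepsilon>0$. The constants $C$ below do not depend on $\varepsilon$.

*Step 1: setup.* Use the minimality of $D$ and right-continuity, and interchange the labels if necessary. This gives a date $S$ and an event $A\in\mathcal F_S$ of positive probability on which $\Delta(S)<0$ and $D-\varepsilon<X(S)\le D$. On $A$, define

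$$\zeta=D-X,\qquad N=-\frac{\Delta}{v(S)},\qquad F=\frac{\Gamma_1-\Gamma_2}{v(S)^2}.$$

Let $I$ solve $\dot I=rI+v(S)F$ with $I(S)=0$. Then $Y=N-I$ has drift $rY$, and $Y(S)>0$. By the definition of $D$,

$$\zeta<0\ \Rightarrow\ N\le0. \tag{C3}$$

Measure time by $u=v(S)(t-S)$, and denote derivatives in $u$ by primes. From (C1) and (3),

$$\zeta'\le N^--aN^+-\frac{g_2}{v(S)}(1-e^{-j}). \tag{C4}$$

For $X\ge0$, (C2) yields

$$j\ge-\beta\zeta^+,\qquad\ell\le\zeta-(1-\kappa)D. \tag{C5}$$

Fix a small $h\le\min(h_0,1)$, independent of $\varepsilon$. In what follows, consider an initial segment of $[0,h]$ on which $Y>0$, so that $N>I$.

*Step 2: debt stays near the boundary.* There is $\zeta_0\in(0,D)$ such that $F\ge-C\zeta^+$ whenever $-1\le\zeta\le\zeta_0$. Indeed, $F\ge0$ if $\ell\le0$. By (C5), for $\zeta_0$ small, $\ell>0$ is possible only if $\kappa=1$. In that case $\ell\le\zeta$ and (c) applies.

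While $\zeta\in[-1,\zeta_0]$, we thus have $N^-\le I^-\le C\int_0^u\zeta^+$. By (C4) and (C5),

$$\zeta'\le C\zeta^++C\int_0^u\zeta^+.$$

Gronwall's inequality gives

$$\zeta\le C\varepsilon,\qquad\zeta'\le C\varepsilon,\qquad F\ge-C\varepsilon,\qquad I\ge-C\varepsilon. \tag{C6}$$

When $\zeta<0$, (C1) and (C3) give $\zeta'\ge-C$, so $\zeta\ge-Ch$. For $h$ and then $\varepsilon$ small, $\zeta$ never leaves $(-1,\zeta_0)$, and (C6) holds throughout the segment.

*Step 3: marginal utilities differ most of the time.* Let $0<\delta\le D/4$, and let $B$ be the set of times in the segment at which $\ell>-\delta$. At such times $\zeta>-\delta$ by (C5), and $j\ge D-\delta-C\varepsilon\ge D/2$. By (C4), $\zeta'\le-k_0+C\varepsilon$ on $B$, where $k_0>0$ depends on neither $\delta$ nor $\varepsilon$.

For each $u\in B$ it follows that

$$-\delta<\zeta(u)\le C\varepsilon-k_0\,|B\cap[0,u]|.$$

Choose $\delta=\min(D/4,k_0h/8)$. Then $|B|\le h/4$ for small $\varepsilon$.

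*Step 4: contradiction.* Suppose that $Y>0$ on all of $[0,h]$. Off $B$, (a) and (b) give $F\ge\delta''$ for some $\delta''>0$ independent of $\varepsilon$. Hence, for small $\varepsilon$ and $u\in[h/2,h]$,

$$N>I\ge\delta''(u-h/4)-C\varepsilon\ge\delta''h/8.$$

By (C4) and (C6), $\zeta(h)\le C\varepsilon-a\delta''h^2/16<0$. Since $N(h)>0$, this contradicts (C3).

So on $A$ the process $Y$ becomes nonpositive by $u=h$. Until it does, $Y\le CH$ by (a) and (C6). Lemma 1 implies that $A$ is null, a contradiction. Therefore $D=0$.

*Step 5: conclusion.* Now $X\Delta\ge0$, and (C2) gives $|\omega|\le\kappa|X|$, so $|j|\le|X|$. By (C1),

$$\frac{d|X|}{dt}\le\max(g_1,g_2)\,|X|.$$

The $g_i$ are locally bounded on each path, and $X(0)=0$. Hence $X\equiv0$ and $\omega\equiv0$. Thus $\lambda_1=\lambda_2$, and (7) gives $\pi_1=\pi_2$. ∎

*Proof of Theorem 2(i).* Let equilibrium 2 be interior and equilibrium 1 arbitrary. Then $\lambda_2$, $w_2$, $b_2$ and $g_2$ are bounded above and away from zero. Let $g_2\le M$.

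Since $\lambda_1\ge\underline w/b_1$, there is $D_1>0$ such that $X\le-D_1$ implies $\lambda_1\ge2\lambda_2$. By compactness, it then implies $\Gamma_2-\Gamma_1\ge\delta$ for some $\delta>0$.

Put $D_0=D_1+M^2/(2a\delta)$. For a date $S$, let

$$A=\{X(S)\le-D_0,\ \Delta(S)>0\},\qquad Y=\Delta-\delta(t-S).$$

While $Y>0$, we have $\dot X\le M-a\delta(t-S)$, so $X\le-D_1$. The drift of $Y$ is then at least $r\Delta\ge rY$. By Lemma 1, $A$ is null. Thus $X\le-D_0$ implies $\Delta\le0$.

Lemma 3 now gives $\omega\le\kappa D_0$ when $X\ge0$. Since $\ell$ is bounded below, $X=\omega-\ell$ is bounded above. Hence $D<\infty$.

Apply Lemma 4 with $v\equiv1$. The bounds on $g_1$ follow from (C1) and (C2). The bounds on $\Gamma_1-\Gamma_2$ hold because $\Gamma_\lambda$ is continuous and negative, and $(\lambda_2,\xi)$ stays in a compact subset of its domain. ∎

## Appendix D. Bounds That Hold in Every Equilibrium

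This appendix proves Theorem 2(ii). Now $\theta>0$ and $\kappa<1$. Constants depend only on the primitives and on $b_0$. For an arbitrary equilibrium, define

$$V=\lambda^{\theta/2},\qquad p=\min\{1,\,1-\beta+\theta/2\},\qquad v=b^{-\theta/(2p)}.$$

The process $V$ is bounded away from zero. By (2), $\Gamma\ge-CV^2$ always, and $\Gamma\le-V^2/C$ when $\lambda$ is large.

*Step 1: a lower bound on inflation.* Let $Y=-\pi-C_1V$. Since $V$ is concave in $\lambda$, the drift of $Y$ is at least

$$rY+\Gamma+\tfrac\theta2C_1(\rho-r)V.$$

If $C_1$ is large, $Y>0$ implies $\rho-r\ge aC_1V/2$, and the drift is at least $rY$. By Lemma 1, $\pi\ge-C_1V$. Consequently $\rho\le CV$.

*Step 2: a lower bound on $J\equiv\lambda^pb$.* If $p=1$, then $J=w\ge\underline w$. If $p<1$, then $gJ=\tau V$, and the drift of $J$ is at most

$$J[pr+(1-p)\rho]-\tau V\le V(CJ-\tau).$$

For a small constant $\delta>0$, Lemma 1 applies to $Y=\delta-J$. In both cases $J\ge1/C$, and so $V\ge v/C$.

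*Step 3: low debt implies deflation.* Choose $\pi^\sharp>0$ such that $\rho\le0$ whenever $\pi\ge\pi^\sharp$. By Step 2, choose $v^\circ\ge1$ such that $-\Gamma\ge v^2/C$ whenever $v\ge v^\circ$. For $n>v^\circ$ and $0<\delta\le1$, let

$$Y=\pi-\pi^\sharp+\delta[\min(v,n)-v^\circ],\qquad A=\{v(S)\ge v^\circ,\ Y(S)>0\}.$$

We have $\dot v=\frac\theta{2p}v(g-\rho)$. While $Y>0$, the inequality $v\le v^\circ$ forces $\pi>\pi^\sharp$ and hence $\dot v>0$. So on $A$, $v$ stays at or above $v^\circ$.

Also $\pi>-\delta v$ while $Y>0$, so $\rho\le Cv$. The drift of $Y$ is therefore at least

$$rY-r\delta v+v^2/C-C\delta v^2.$$

This is at least $rY$ for a small $\delta$ independent of $n$. Apply Lemma 1 and let $n\to\infty$. We obtain $\pi\le\pi^\sharp-\delta(v-v^\circ)$ whenever $v\ge v^\circ$. Hence there is $b^\circ>0$ such that

$$b\le b^\circ\ \Rightarrow\ \pi\le-v/C\ \text{ and }\ \rho\ge v/C. \tag{D1}$$

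*Step 4: upper bounds when $p<1$.* Let $\bar w=U\min(b,b^\circ)^{1-1/p}$ for a large constant $U$. Then

$$\bar g=r+(1/p-1)(\rho-g)1_{\{b<b^\circ\}}.$$

Write $g^\circ=\tau b^{-\beta}\bar w^{\beta-1}$, and note that $g<g^\circ$ when $w>\bar w$.

If $b\ge b^\circ$, then $g^\circ\le CU^{\beta-1}\le r=\bar g$. If $b<b^\circ$, then $g^\circ=\tau U^{\beta-1}v$. In that case, when $w>\bar w$, (D1) gives

$$\bar g\ge(1/p-1)(v/C-g^\circ)\ge g^\circ.$$

By Lemma 2, $w\le\bar w$. Since $w\ge\underline\lambda b$, debt is bounded above. It follows that $J\le C$.

*Step 5: upper bounds when $p=1$.* Here $\beta\le\theta/2$. I claim that $g/v\to0$ uniformly as $b\to0$. If $\beta<\theta/2$, this follows from (8) and $w\ge\underline w$.

If $\beta=\theta/2$, then $gw=\tau V$. Let $Y=\delta\min(-\ln b,n)-w$. By Step 1, its drift is at least $-rw+(\tau-C\delta)V$. By Step 2, $V\ge\ln(1/b)/C$. For a small $\delta$ independent of $n$, the drift is thus at least $rY$ when $Y>0$. Lemma 1 gives $w\ge\delta\ln(1/b)$, and the claim follows from (8).

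By (D1), $\dot b>0$ whenever $b$ is small, so $b$ is bounded away from zero. Lemma 2, with a large constant $\bar w$, bounds $w$ above. Then $b$ and $\lambda$ are also bounded above.

*Step 6: conclusion.* In both cases, every equilibrium satisfies

$$v\ge\frac1C,\qquad \frac Vv,\ \frac gv\in\Big[\frac1C,\,C\Big],\qquad\pi\ge-Cv,\qquad\pi\le-\frac vC\ \text{ when }v\ge C. \tag{D2}$$

Take two equilibria. If $X$ is large, so is $v_2/v_1$, and (D2) gives

$$\pi_2\le-v_2/C\le-Cv_1\le\pi_1.$$

By symmetry, $D<\infty$.

Apply Lemma 4 with $v=v_2$. By (D2), $\dot v\ge-Cv^2$ always, and $\dot v\le Cv^2$ when $v\ge C$. This gives (a). When $|X|\le D+1$, the ratio $v_1/v_2$ is bounded above and away from zero. By (2),

$$|\Gamma_1-\Gamma_2|\ge|\lambda_1^\theta-\lambda_2^\theta|/C.$$

Together with (D2), these facts give (b). Condition (c) holds because $\kappa<1$. ∎

## Appendix E. Existence

This appendix proves Theorem 2(iii) by the standard contraction argument. Let $\hat b=b/b^*-1$ and $\hat w=w/w^*-1$. For any $\phi\ge0$, the linearized drifts at the steady state are

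$$\begin{aligned}\dot{\hat b}&=r[(1-\beta)\hat w+\beta\hat b]-a_0\pi,\\ \dot{\hat w}&=r[(1-\beta)\hat w+\beta\hat b],\\ \dot\pi&=r\pi+k(\hat w-\hat b),\end{aligned} \tag{E1}$$

where $a_0=-\rho_\pi>0$ and $k=-\lambda^*\Gamma_\lambda>0$.

The eigenvalues are $\mu$, $r$ and $r-\mu$, where $\mu$ is the negative root of $\mu^2-r\mu=a_0k$. The stable eigenvector satisfies

$$(r-\mu)\hat b=a_0\pi\,[1-r(1-\beta)/\mu],$$

so its debt component is nonzero. Write it as $(1,\mathbf e)$, and put $Q=(\hat w,\pi)-\mathbf e\hat b$.

In these coordinates, $Q$ has drift $\mathbf JQ+f_Q$, where $\mathbf J$ has eigenvalues $r$ and $r-\mu$. Debt obeys $\dot{\hat b}=\mu\hat b+\mathbf m\cdot Q+f_b$ for a constant vector $\mathbf m$. The remainders $f_Q$ and $f_b$ depend on $(\hat b,Q,\xi)$. Their values at the origin and their Lipschitz constants in $(\hat b,Q)$ are arbitrarily small near $(0,0,\xi^*)$.

Given a small bounded càdlàg adapted pair $(\hat b,Q)$, evaluate the remainders along it and define

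$$\tilde Q(t)=-E_t\int_t^\infty e^{-\mathbf J(t'-t)}f_Q\,dt',\qquad\tilde b(t)=e^{\mu t}\hat b(0)+\int_0^te^{\mu(t-t')}(\mathbf m\cdot\tilde Q+f_b)\,dt'.$$

If $\hat b(0)$ is small and $\xi$ stays close to $\xi^*$, this map is a contraction of a small ball in the supremum norm. Its fixed point is bounded and has the required drifts, so it satisfies (5)–(7). It is interior. ∎

## Appendix F. Indeterminacy outside the Interval

This appendix proves Theorem 3, so $\beta\in(1/2,1]$ or $\beta<0$.

*The economy.* Start from any economy without shocks, with coefficients $(a_0,k)$ in (E1), and call it the *normal* regime. Add two regimes with the same steady state.

- In a *bottleneck*, $z_y(y^*)$ is unchanged but $z_{yy}(y^*)$ is larger, so that $k$ becomes $\Lambda/h_1$.
- In the *neutral* regime, $\rho(0)$ is unchanged but $a_0$ becomes a small $a_1>0$.

Time is divided into blocks. A normal block and a neutral block each spend time $h$ in the corresponding regime. A bottleneck block spends time $h_1$ in a bottleneck and then time $h$ in the normal regime.

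The economy begins with a normal block. Independent *cycles* follow, each starting at stage 0. At stage $n\in\{0,\dots,N\}$ a coin is tossed.

- With probability $1-p$, a normal block follows and the cycle ends.
- With probability $p$, if $n<N$, a neutral block follows and stage $n+1$ begins.
- With probability $p$, if $n=N$, a bottleneck block follows and the cycle ends.

Fix a number $G$ such that $1-\beta+\beta G<0$. If $\beta>1/2$, it can be chosen in $(-1,0)$; choose it so, and set $N=0$. If $\beta<0$, take any $G>(1-\beta)/|\beta|$.

*The equilibria.* Within blocks, the nonlinear drift equations hold as ordinary differential equations. I require every normal or bottleneck block to end with $\hat b=G\hat w$.

In a normal block, the derivative of the final value of $\hat b-G\hat w$ with respect to initial inflation is $-a_0h+O(h^2)$. For small $h$, the implicit function theorem expresses initial inflation as a $C^1$ function $P(\hat b,\hat w)$. Let $P^\circ$ be its linear part.

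In the linearized block, $\hat b$ moves at constant speed from its initial value to $G\hat w$, up to an error $O(h)(|\hat b|+|\hat w|)$. The final value of $\hat w$ is therefore the linear function

$$\mathcal M(\hat b,\hat w)=\hat w+rh\Big[(1-\beta)\hat w+\beta\,\frac{\hat b+G\hat w}2\Big]+O(h^2)(|\hat b|+|\hat w|). \tag{F1}$$

As $h_1\to0$, the linearized flow through a bottleneck tends to the map that adds $\Lambda(\hat w-\hat b)$ to $\pi$ and leaves $(\hat b,\hat w)$ unchanged. For small $h_1$, initial inflation in a bottleneck block is thus a $C^1$ function $P_1(\hat b,\hat w)$. Its linear part tends to $P^\circ(\hat b,\hat w)-\Lambda(\hat w-\hat b)$.

Let $(\hat b,\hat w,\pi)$ be the values just before a toss. Use superscript 0 for the likely outcome and 1 for the other. Debt cannot jump, and the other jumps must have mean zero:

$$(1-p)\hat w^0+p\hat w^1=\hat w,\qquad(1-p)\pi^0+p\pi^1=\pi. \tag{F2}$$

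At every stage set $\pi^0=P(\hat b,\hat w^0)$. At stages $n<N$, set $\hat w^1=0$; then (F2) determines the rest. At stage $N$, set $\pi^1=P_1(\hat b,\hat w^1)$. In the limit $h_1\to0$, the linearization of (F2) then gives

$$\hat w^1=\hat b+\frac{P^\circ(\hat b,\hat w)-\pi}{p\Lambda}. \tag{F3}$$

So for small $h_1$, the implicit function theorem solves (F2) near the origin.

A cycle starts and ends on the line $\hat b=G\hat w$. Each of its $N+2$ possible histories therefore defines a $C^1$ map of $(\hat w,\pi)$ that fixes the origin. It remains to make all these maps contractions.

*Contraction.* Let $h_1$ and $a_1$ tend to zero, and then let $\Lambda\to\infty$. In this limit, inflation does not affect $(\hat b,\hat w)$ in a neutral block, and (F3) becomes $\hat w^1=\hat b$. The derivatives of the maps at the origin thus tend to matrices of the form

$$\begin{pmatrix}M&0\\ \ast&0\end{pmatrix}.$$

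I compute $M$ in the further limit $p\to0$, normalizing the initial $\hat w$ to one.

If the cycle ends with a normal block at stage 0, then

$$M=\mathcal M(G,1)=1+rh(1-\beta+\beta G)+O(h^2),$$

which lies in $(0,1)$ for small $h$.

If $\beta>1/2$, the only other history is an immediate bottleneck block. It gives $M=\mathcal M(G,G)=G+O(h)$, so $|M|<1$.

If $\beta<0$, let $\vartheta=|\beta|(e^{rh}-1)$. By (E1) with $a_0$ replaced by zero, a neutral block takes $(\hat b,0)$ to $((1-\vartheta)\hat b,\,-\vartheta\hat b)$. At stage $n\ge1$ we thus have

$$\hat b=(1-\vartheta)^nG,\qquad\hat w=-\vartheta(1-\vartheta)^{n-1}G.$$

By (F1), a normal block at that stage gives $M=O(h)$, uniformly in $n$. The bottleneck block gives $M=(1-\vartheta)^NG\,\mathcal M(1,1)$, which is small for large $N$.

Choose $h$, then $N$, then $p>0$, so that $|M|<1$ for every history. For a small $\delta>0$, all the limiting matrices are strict contractions in the norm $|\hat w|+\delta|\pi|$. The actual derivatives have the same property once $\Lambda$ is large and $h_1,a_1$ are then small. Hence so do the nonlinear maps, on a small ball.

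Start from any small $(\hat b(0),\hat w(0))$, with $\pi(0)=P(\hat b(0),\hat w(0))$. The resulting process stays near the steady state and converges to it along every history. It is bounded, has the required drifts, and has jumps of mean zero. It therefore satisfies (5)–(7). Since $\hat w(0)$ is free, so is initial output. ∎

## Appendix G. Global Optimality

Consider example (10), on the filtration generated by $\mathsf T$, or an equilibrium of Theorem 3. In both, $\pi$ and $\Gamma$ are bounded.

Let a household-firm deviate to a log relative price $d$, with $d(0)=0$ and $\pi_j=\pi+\dot d$. We may assume that $E\int e^{-rt}\dot d^2dt<\infty$, since otherwise its adjustment costs are infinite. Under the no-Ponzi condition, its plan obeys

$$E\int_0^\infty e^{-rt}\lambda(c+s-e^dy_j)\,dt\le\lambda(0)b_0.$$

By (6), the equilibrium plan satisfies this with equality. Define

$$\Phi(d)=\lambda ye^{(1+\eta)d}-z(ye^{\eta d},\xi),$$

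with $\Phi=-\infty$ at or beyond capacity. Then $\Phi'(0)=\gamma\Gamma$. Equation (7) and Fubini's theorem give $E\int e^{-rt}\pi\dot d\,dt=E\int e^{-rt}\Gamma d\,dt$. Using $u(c)\le u(y)+\lambda(c-y)$, the gain from deviating is at most

$$E\int_0^\infty e^{-rt}\Big[\mathcal R(d)-\frac\gamma2\dot d^2\Big]dt,\qquad\mathcal R(d)\equiv\Phi(d)-\Phi(0)-\Phi'(0)d. \tag{G1}$$

If a weight $\varpi(t)$ decays at a rate of at least $k>0$, integration by parts and the Cauchy-Schwarz inequality give

$$\int_0^\infty\varpi d^2\,dt\le\frac4{k^2}\int_0^\infty\varpi\dot d^2\,dt. \tag{G2}$$

The function $\Phi$ is concave in the quantity sold, hence quasi-concave in $d$. At the steady state, $\Phi'(0)=0$ and $\Phi''(0)<0$. So there are $d_0,\delta>0$ such that, near the steady state, $\Phi$ is concave on $[-d_0,d_0]$ and $\Phi(d)\le\Phi(0)-\delta$ outside that interval. It follows that

$$\mathcal R(d)\le\frac{\Phi'(0)^2}{4\delta}\,d^2\quad\text{for all }d.$$

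The coefficient tends to zero at the steady state. By (G2) with $k=r$, (G1) is nonpositive for the equilibria of Theorem 3 that stay close enough to it.

In example (10), the same bound applies after $\mathsf T$ when $b_0$ is close to $b^*$. Before $\mathsf T$, the recovery may come at any instant, and the firm must then serve its demand. This forces $y^*e^{\eta d}\le\bar y$, a lower bound on $d$. Since $\lambda y=1$ and the cost term is convex in $d$,

$$\mathcal R(d)\le e^{(1+\eta)d}-1-(1+\eta)d\le Cd^2.$$

Before $\mathsf T$, $d$ is a deterministic function of time, and it carries the weight $e^{-rt-\int_0^t\chi}$. For fixed $\lambda(0)>\lambda^*$, (10) shows that $\inf\chi\to\infty$ as $b_0\downarrow b^*$. By (G2), (G1) is again nonpositive when $b_0$ is close enough to $b^*$. ∎
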